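\documentclass[11pt]{article}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}
\allowdisplaybreaks[4]
\title{Admissible Predictive Densities in Gamma Models:\\
Entropy Capacity and Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We determine all admissible predictive densities, under the Kullback--Leibler loss, for $d$ independent Gamma variables with known shapes and unknown scales. Komaki proved that the Jeffreys predictive density is admissible for $d=1$, and Li and Komaki proved that it is inadmissible for $d\ge3$.

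We show that a predictive density is admissible if and only if it is the Bayesian predictive density of a possibly improper prior whose entropy capacity is zero. The dimension and the shapes are arbitrary, and no regularity condition is imposed on the prior or on the risk. The criterion does not involve the shapes of the future variables, so admissibility does not depend on the prediction horizon.

Zero entropy capacity always implies recurrence of the diffusion associated with the marginal density. When the risk is bounded, the converse holds, which gives the counterpart of Brown's theorem for Gamma prediction. Without boundedness the converse is false: already for $d=1$, there are inadmissible Bayesian predictive densities with a recurrent diffusion and with risk growing as slowly as one wishes.
\end{abstract}

\noindent
Keywords: Blyth's method; complete class; improper prior; recurrence.

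\section{Introduction}

We consider independent random variables
\[
x_i\sim\mathrm{Ga}(a_i,\beta_i),\qquad y_i\sim\mathrm{Ga}(b_i,\beta_i)\qquad(i=1,\dots,d),
\]
with known shape vectors $a,b\in(0,\infty)^d$ and an unknown scale vector $\beta\in(0,\infty)^d$. The vector $x$ is observed and $y$ is to be predicted. Logarithms, exponentials and inequalities of vectors are understood coordinatewise. Put
\[
s=\log\beta,\qquad z=\log x,\qquad
k_a(u)=\prod_{i=1}^d\frac{\exp(a_iu_i-\ee^{u_i})}{\Gamma(a_i)} .
\]
Then $z$ has the density $k_a(z-s)$, and $y$ has the density $p(y\mid s)=k_b(\log y-s)$ with respect to $\dd y/y=\prod_i\dd y_i/y_i$. All densities of $y$ below refer to this measure.

A predictive density is a jointly measurable function $q(y\mid x)$ that is a probability density in $y$. We identify predictive densities that agree almost everywhere. The risk of $q$ is
\[
R(s,q)=\E_s\bigl[D\{p(\cdot\mid s),q(\cdot\mid x)\}\bigr]
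=\E_s\Bigl[\log\frac{p(y\mid s)}{q(y\mid x)}\Bigr]\in[0,\infty],
\]
where $D$ is the Kullback--Leibler divergence. We call $q$ admissible if no $q'$ satisfies $R(s,q')\le R(s,q)$ for all $s$ with strict inequality for some $s$.

By a prior we mean any nonzero Borel measure $\pi(\dd s)$ on $\R^d$ whose marginal density
\[
m_\pi(z)=\int k_a(z-s)\,\pi(\dd s)
\]
is finite for all $z$. Its posterior and its Bayesian predictive density are
\[
\pi(\dd s\mid z)=\frac{k_a(z-s)\,\pi(\dd s)}{m_\pi(z)},\qquad
p_\pi(y\mid x)=\int p(y\mid s)\,\pi(\dd s\mid z).
\]
The Jeffreys prior is the Lebesgue measure $\dd s$. It gives
\[
p_{\mathrm J}(y\mid x)=\prod_{i=1}^d\frac{\Gamma(a_i+b_i)}{\Gamma(a_i)\Gamma(b_i)}
\frac{x_i^{a_i}y_i^{b_i}}{(x_i+y_i)^{a_i+b_i}},
\]
whose risk is a finite constant $R_{\mathrm J}$.

Komaki \cite{K26} proved that $p_{\mathrm J}$ is admissible when $d=1$, for all $a=\alpha>0$ and $b=T\alpha>0$. For $d\ge3$, Li and Komaki \cite{LK26} constructed a Markov potential prior whose predictive density is minimax and dominates $p_{\mathrm J}$. Takanashi and McAlinn \cite{TM26} state a recurrence criterion for the uniform prior in infinitely divisible location models, which covers $p_{\mathrm J}$ when $a=b$ and gives the threshold $d\le2$. They also state that recurrence suffices for admissibility when the prior is symmetric. These works do not describe the class of all admissible predictive densities.

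The model for such a description is the theorem of Brown \cite{B71} on estimating a normal mean. There, every admissible estimator is generalized Bayes, the diffusion associated with its marginal density is recurrent, and the converse holds under a boundedness condition. Johnstone \cite{J84} obtained a Poisson analogue under side conditions, and Eaton \cite{E92} gave a general sufficient condition for quadratic losses in terms of a Markov chain. For normal predictive densities, Brown, George and Xu \cite{BGX08} proved a complete class theorem and sufficient conditions for admissibility. It is thus natural to ask whether admissibility in the Gamma model is equivalent to recurrence. We show that this is true for bounded risk and false in general, and we find the condition that is exact for every prior.

In Section~2, we define the entropy capacity of a prior and prove the main result: the admissible predictive densities are exactly the $p_\pi$ for which this capacity vanishes. In Section~3, we show that recurrence is always necessary and is sufficient when the risk is bounded. This yields explicit tests, which recover the theorem of \cite{K26} and show that the minimax predictive density of \cite{LK26} is admissible. In Section~4, we show that boundedness of the risk cannot be relaxed to any unbounded rate of growth.

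\section{Admissibility and entropy capacity}

In this section, we characterize admissibility for arbitrary $d$, $a$ and $b$. We begin with some standard facts. The letter $C$ denotes constants that may change from line to line; in this section they depend only on $a$ and $b$.

Since $k_a(u+h)\le\ee^{a\cdot h}k_a(u)$ for $h\ge0$, we have
\begin{equation}\label{onesided}
m_\pi(z+h)\le\ee^{a\cdot h}m_\pi(z)\qquad(h\ge0).
\end{equation}
As in \cite{K26,LK26}, we use the beta--gamma decomposition. With $w=\log(x+y)$, the joint density of $(z,w)$ is $k_{a+b}(w-s)\rho(w-z)$, where
\[
\rho(h)=\prod_{i=1}^d\frac{\Gamma(a_i+b_i)}{\Gamma(a_i)\Gamma(b_i)}\,
\ee^{-a_ih_i}(1-\ee^{-h_i})^{b_i-1}\one\{h_i>0\}.
\]
Let $m^+_\pi(w)=\int k_{a+b}(w-s)\pi(\dd s)$. This is finite because $k_{a+b}$ is bounded by a multiple of a translate of $k_a$. Both $m_\pi$ and $m_\pi^+$ are positive and smooth, and for any priors $\pi$ and $\lambda$,
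\begin{equation}\label{ratio}
m_\pi(z)=\int m^+_\pi(z+h)\rho(h)\,\dd h,\qquad
\frac{p_\lambda(y\mid x)}{p_\pi(y\mid x)}
=\frac{m^+_\lambda(w)/m^+_\pi(w)}{m_\lambda(z)/m_\pi(z)} .
\end{equation}
For a finite prior $\lambda$, the decomposition of \cite{A75} reads
\begin{equation}\label{decomp}
\int R(s,q)\lambda(\dd s)=\int R(s,p_\lambda)\lambda(\dd s)+\Delta(\lambda,q),
\end{equation}
where $\Delta(\lambda,q)=\int m_\lambda(z)D\{p_\lambda(\cdot\mid x),q(\cdot\mid x)\}\,\dd z$. The choice $q=p_{\mathrm J}$ shows that the first term on the right is finite.

Every log-concave probability measure on $\R^d$ satisfies the Cheeger and Poincar\'e inequalities \cite{Bo99}. Hence, if $u$ has the density $k_a$ and $\varphi$ is locally Lipschitz, then
\begin{align}
\E|\varphi(u)|&\le C\,\E|\nabla\varphi(u)|\quad\text{whenever $0$ is a median of $\varphi(u)$},\label{cheeger}\\
\Var\varphi(u)&\le C\,\E|\nabla\varphi(u)|^2.\label{poincare}
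\end{align}

For a positive function $f(z)$ with $\E_s[f^2]<\infty$, consider the gap between the arithmetic and the geometric mean of $f^2$,
\[
e_s(f)=\E_s[f^2]-\exp\bigl(\E_s[\log f^2]\bigr),
\]
where $\exp(-\infty)=0$. Jensen's inequality gives $e_s(f)\ge\Var_sf$. Since $\int\E_s[f^2]\pi(\dd s)=\int f^2m_\pi\,\dd z$, the following definition makes sense. Let $Q=[0,1]^d$.

\begin{definition}\label{defcap}
For positive $f\in L^2(m_\pi)$, put $H_\pi(f)=\int e_s(f)\,\pi(\dd s)$. The entropy capacity of $\pi$ is
\[
\capa(\pi)=\inf\bigl\{H_\pi(f):\ f\in L^2(m_\pi),\ f>0,\ f\ge1\text{ on }Q\bigr\}.
\]
\end{definition}

For $g\ge0$ and $F>0$, let
\[
\Phi(g,F)=g\log\frac gF-g+F .
\]
Then $\Phi(g,F)\ge(\sqrt g-\sqrt F)^2$, and $\Phi(g,f^2)$ is convex in $g$ and convex in $f$. Direct minimization gives
\begin{equation}\label{variational}
e_s(f)=\min_{g\ge0}\E_s[\Phi(g,f^2)],\quad\text{with the minimum at }g=\exp\bigl(\E_s[\log f^2]\bigr).
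\end{equation}

\begin{theorem}\label{main}
Let $d\ge1$ and $a,b\in(0,\infty)^d$. A predictive density $q$ is admissible if and only if $q=p_\pi$ for a prior $\pi$ with $\capa(\pi)=0$. Moreover, $p_\pi$ determines $\pi$ up to a constant factor. Thus, for every prior $\pi$,
\[
p_\pi\text{ is admissible}\iff\capa(\pi)=0 .
\]
\end{theorem}

Two consequences can be read off from Definition~\ref{defcap}. First, if $p_\pi$ is admissible for one $b$, then it is admissible for every $b$. Second, if $p_\pi$ is admissible and a prior $\pi'$ is bounded by a multiple of $\pi$, then $p_{\pi'}$ is admissible.

\begin{proof}
Under $p_\pi(\cdot\mid x)$, the characteristic function of $\log y$ is that of $\pi(\cdot\mid z)$ multiplied by
\begin{equation}\label{cf}
\prod_{j=1}^d\Gamma(b_j+\mathrm it_j)/\Gamma(b_j),
\end{equation}
which has no zeros. So $p_\pi$ determines the posterior, and hence $\pi$ up to a factor. We write $m=m_\pi$ and $m^+=m_\pi^+$.

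\emph{Sufficiency.} We use Blyth's method \cite{Bl51}. Take functions $f_l$ as in Definition~\ref{defcap} with $H_\pi(f_l)\to0$, and put
\[
g_l(s)=\exp\bigl(\E_s[\log f_l^2]\bigr),\qquad \pi_l(\dd s)=g_l(s)\pi(\dd s).
\]
The measure $\pi_l$ is finite, and it is nonzero for large $l$ because
\begin{equation}\label{glower}
g_l(s)\ge\Prob_s(z\in Q)-e_s(f_l).
\end{equation}
The function $F_l=m_{\pi_l}/m$ is the posterior mean of $g_l$, and $\pi_l(\dd s\mid z)=\{g_l(s)/F_l(z)\}\pi(\dd s\mid z)$. The divergence between two Bayesian predictive densities is at most the divergence between the posteriors. Also, the posterior mean minimizes $F\mapsto\int\Phi(g_l(s),F)\pi(\dd s\mid z)$. Therefore
\begin{align*}
\Delta(\pi_l,p_\pi)&\le\iint\Phi\bigl(g_l(s),F_l(z)\bigr)\pi(\dd s\mid z)\,m(z)\,\dd z\\
&\le\iint\Phi\bigl(g_l(s),f_l(z)^2\bigr)\pi(\dd s\mid z)\,m(z)\,\dd z=H_\pi(f_l).
\end{align*}
In particular, $\int R(s,p_\pi)\pi_l(\dd s)<\infty$ by \eqref{decomp}.

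Suppose that $R(s,q)\le R(s,p_\pi)$ for all $s$. Put $\bar q=(q+p_\pi)/2$ and
\[
\delta(s)=\E_s\Bigl[\log\frac{\bar q}{\sqrt{q\,p_\pi}}\Bigr]\ge0 .
\]
Wherever $R(s,p_\pi)$ is finite, $R(s,\bar q)\le R(s,p_\pi)-\delta(s)$. Hence \eqref{decomp} gives $\int\delta\,\dd\pi_l\le\Delta(\pi_l,p_\pi)$, and by \eqref{glower},
\[
\int\min\{\delta(s),1\}\,\Prob_s(z\in Q)\,\pi(\dd s)\le2H_\pi(f_l)\to0 .
\]
Thus $\delta(s)=0$ for some $s$, which forces $q=p_\pi$ almost everywhere. So $p_\pi$ is admissible.

\emph{Necessity.} Let $q$ be admissible. By Lemma~\ref{stein} below, $q=p_\pi$ for a prior $\pi$, and there are finite priors $\pi_l$ such that $\Delta(\pi_l,p_\pi)\to0$ and $m_{\pi_l}\to m$ almost everywhere. Put
\[
f_l=(m_{\pi_l}/m)^{1/2},\qquad G_l=m^+_{\pi_l}/m^+ .
\]
Both $\int f_l^2m\,\dd z$ and $\int G_lm^+\dd w$ equal $\pi_l(\R^d)$. Hence \eqref{ratio} gives
\[
\Delta(\pi_l,p_\pi)=\iint m^+(w)\rho(h)\,\Phi\bigl(G_l(w),f_l(w-h)^2\bigr)\,\dd h\,\dd w .
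\]
Define the probability density
\begin{equation}\label{kappa}
\kappa(\xi)=\prod_{i=1}^d(a_i+1)^2(\xi_i-1)_+\,\ee^{-(a_i+1)(\xi_i-1)} .
\end{equation}
By Lemma~\ref{compare} below, the positive functions $\tilde f_l=\kappa*f_l$ satisfy
\begin{equation}\label{both}
\tilde f_l\in L^2(m),\qquad H_\pi(\tilde f_l)\to0,\qquad\int|\nabla\tilde f_l|^2m\,\dd z\to0 .
\end{equation}
By dominated convergence,
\[
\inf_Q\tilde f_l\ge1-\int\sup_{z\in Q}\kappa(z-v)\,\{1-f_l(v)\}_+\,\dd v\to1 .
\]
Thus $2\tilde f_l\ge1$ on $Q$ for large $l$, and $\capa(\pi)=0$.
\end{proof}

The first lemma combines the necessary condition of Stein \cite{S55} and Farrell \cite{F68} with a limiting argument of the kind used in \cite{B71,BGX08}. We include a proof because the loss is unbounded and the risk is not assumed to be finite or continuous.

\begin{lemma}\label{stein}
If $q$ is admissible, then there are a prior $\pi$ and finite priors $\pi_l$ such that $q=p_\pi$, $\Delta(\pi_l,q)\to0$, and $m_{\pi_l}\to m_\pi$ almost everywhere.
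\end{lemma}

\begin{proof}
The set $S=\{s:R(s,q)<\infty\}$ is not empty, since otherwise $p_{\mathrm J}$ would dominate $q$. Fix $s_0\in S$ and $\varepsilon>0$.

Let $\mathcal V$ be the set of functions $v(x,y)\ge0$ with $\int v^2\,\dd y/y\le1$ for almost all $x$. It is a bounded closed convex subset of the Hilbert space $L^2(\Prob_{s_0}(\dd x)\otimes\dd y/y)$, so it is weakly compact. The risk extends to a convex function of $v\in\mathcal V$. With $t=v/\sqrt{p(y\mid s)}$, it is
\[
R(s,v^2)=2\E_s[t-1-\log t]+2(1-\E_s[t]).
\]
Suppose that $v_n\to v$ almost everywhere, with $v_n\in\mathcal V$. Fatou's lemma applies to the first term. The second term converges by bounded convergence in $x$, because $v_n(x,\cdot)\to v(x,\cdot)$ weakly in $L^2(\dd y/y)$ for almost all $x$. Therefore the convex sets
\[
\mathcal V_s=\bigl\{v\in\mathcal V:R(s,v^2)\le R(s,q)-\varepsilon\one\{s=s_0\}\bigr\}\qquad(s\in S)
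\]
are closed, hence weakly compact. They have no common element $v$, since otherwise $v^2+(1-\int v^2\dd y/y)\,p(y\mid s_0)$ would dominate $q$. So $\bigcap_{s\in S_0}\mathcal V_s$ is empty for some finite $S_0\subset S$ containing $s_0$.

Consider the vectors $(r_s)\in\R^{S_0}$ for which some predictive density $q'$ satisfies
\[
r_s\ge R(s,q')-R(s,q)+\varepsilon\one\{s=s_0\}\qquad(s\in S_0).
\]
They form a nonempty, convex, upward closed set that does not contain the origin. By separation, there is a nonzero measure $\lambda\ge0$ on $S_0$ with $\sum_s\lambda(\{s\})r_s\ge0$ on this set. The risk of $p_\lambda$ is finite everywhere, by convexity of the divergence. Taking $q'=p_\lambda$ and using \eqref{decomp}, we obtain
\[
\Delta(\lambda,q)\le\varepsilon\lambda(\{s_0\}).
\]
If $\lambda(\{s_0\})=0$ for some $\varepsilon$, then $q=p_\lambda$ and the lemma holds with $\pi_l=\pi=\lambda$. Otherwise, taking $\varepsilon=1/l$ and rescaling, we get finite priors $\pi_l$ with $\pi_l(\{s_0\})=1$ and $\Delta(\pi_l,q)\to0$.

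Now $m_{\pi_l}(z)\ge k_a(z-s_0)$. By Pinsker's inequality, along a subsequence, $p_{\pi_l}(\cdot\mid x)\to q(\cdot\mid x)$ in total variation for all $z$ in a set $Z$ of full measure. Since \eqref{cf} has no zeros, L\'evy's continuity theorem shows that, for $z\in Z$, the posterior $\pi_l(\cdot\mid z)$ converges weakly to a probability measure $\mu_z$, and $q(y\mid x)=\int p(y\mid s)\mu_z(\dd s)$.

Fix $z_0\in Z$ and divide $\pi_l$ by $m_{\pi_l}(z_0)$. These numbers are bounded away from zero, so we still have $\Delta(\pi_l,q)\to0$. After this normalization, $\pi_l$ converges vaguely to $\pi(\dd s)=\mu_{z_0}(\dd s)/k_a(z_0-s)$. For $z\in Z$, test the identity
\[
k_a(z-s)\pi_l(\dd s)=m_{\pi_l}(z)\,\pi_l(\dd s\mid z)
\]
against continuous functions of compact support. It follows that $m_{\pi_l}(z)$ has a finite limit $c(z)$ and that $k_a(z-s)\pi(\dd s)=c(z)\mu_z(\dd s)$. Hence $c(z)=m_\pi(z)$ and $\mu_z=\pi(\cdot\mid z)$. Finally, \eqref{onesided} holds for any measure, so $m_\pi$ is finite everywhere.
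\end{proof}

The second lemma is the main estimate. It removes $b$ from the problem, with a constant that does not depend on the prior.

\begin{lemma}\label{compare}
Let $\pi$ be a prior with marginals $m$ and $m^+$, let $f\in L^2(m)$ be positive, and let $G\ge0$ be continuous. Put
\[
J(w)=\int\rho(h)\Phi\bigl(G(w),f(w-h)^2\bigr)\dd h,\qquad I=\int m^+(w)J(w)\,\dd w .
\]
With $\kappa$ as in \eqref{kappa}, the function $\tilde f=\kappa*f$ is locally Lipschitz, belongs to $L^2(m)$, and satisfies
\[
\int|\nabla\tilde f|^2m\,\dd z\le CI,\qquad H_\pi(\tilde f)\le CI .
\]
\end{lemma}

\begin{proof}
Let $u$ have the density $k_a$, and write $u=u_+-u_-$ for its coordinatewise positive and negative parts. We have $\kappa+|\nabla\kappa|\le C\kappa_1$, where
\[
\kappa_1(\xi)=\prod_i\ee^{-(a_i+1/2)\xi_i}\one\{\xi_i\ge1\}.
\]
Let $\nu$ be either $\rho(h)\dd h$ or the law of $\eta+u_-$ for some $\eta\in Q$. Then
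\begin{equation}\label{kernel}
\nu*\kappa_1\le C\rho .
\end{equation}
Indeed, everything factorizes, so we may take $d=1$. The measure $\nu$ is carried by $[0,\infty)$, and $\nu([j,j+1))\le C\ee^{-aj}$ for integers $j\ge0$. Hence $\nu*\kappa_1(h)=0$ for $h<1$, while for $h\ge1$,
\[
\nu*\kappa_1(h)\le C\sum_{0\le j\le h}\ee^{-aj}\ee^{-(a+1/2)(h-j)}\le C\ee^{-ah}\le C\rho(h).
\]

We first bound the gradient. By \eqref{onesided}, the function $\kappa_1*f^2$ is at most $m^{-1}\int f^2m\,\dd z$, so it is locally bounded. Thus $\tilde f$ is locally Lipschitz with gradient $(\nabla\kappa)*f$. Again by \eqref{onesided},
\[
\int\tilde f^2m\,\dd z\le\int\kappa(\xi)\ee^{a\cdot\xi}\dd\xi\int f^2m\,\dd z<\infty .
\]
Since $\int\nabla\kappa\,\dd\xi=0$, the Cauchy--Schwarz inequality gives, for every constant $c$,
\[
|\nabla\tilde f(z)|^2\le C\int\kappa_1(\xi)\{f(z-\xi)-c\}^2\dd\xi .
\]
Take $z=w-h$ and $c=\sqrt{G(w)}$, and integrate against $m^+(w)\rho(h)$. From \eqref{ratio} and \eqref{kernel},
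\begin{equation}\label{gradient}
\int|\nabla\tilde f|^2m\,\dd z\le C\iint m^+(w)\rho(h)\bigl\{f(w-h)-\sqrt{G(w)}\bigr\}^2\dd h\,\dd w\le CI .
\end{equation}

We turn to $H_\pi(\tilde f)$. Fix $s$ and put
\[
g=\int_QG(s+\eta)\,\dd\eta,\qquad A=\tilde f(s+u),\qquad B=\tilde f(s-u_-).
\]
We claim that
\begin{equation}\label{pointwise}
\Phi(g,A^2)\le\Phi(g,B^2)+C(1+|u_+|)(A-\sqrt g)^2 .
\end{equation}
If $A\ge\sqrt g/2$, then $\Phi(g,A^2)\le3(A-\sqrt g)^2$, because $r-1-\log r\le(r-1)^2$ for $r\ge1/2$. Suppose that $A<\sqrt g/2$, so that $g\le4(A-\sqrt g)^2$. For $h\ge0$ we have $\kappa(\xi+h)\ge\ee^{-C|h|}\kappa(\xi)$, and therefore $A\ge\ee^{-C|u_+|}B$. Hence
\[
\Phi(g,A^2)\le g\log\frac g{A^2}\le g\log\frac g{B^2}+Cg|u_+|\le\Phi(g,B^2)+g+Cg|u_+|,
\]
which proves \eqref{pointwise}.

Next, every locally Lipschitz function $\varphi(u)$ satisfies
\begin{equation}\label{hardy}
\E\bigl[(1+|u_+|)\varphi^2\bigr]\le C\,\E|\nabla\varphi|^2+C\,\E\bigl[\varphi^2\one\{u\le0\}\bigr].
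\end{equation}
By truncation, it is enough to check this for bounded $\varphi$ with $\E|\nabla\varphi|^2<\infty$. The bound for $\E[\varphi^2]$ follows from \eqref{poincare} and
\[
\Prob(u\le0)(\E\varphi)^2\le2\E\bigl[\varphi^2\one\{u\le0\}\bigr]+2\Var\varphi .
\]
The remaining part follows from $|u_+|\le\sum_i\ee^{u_i}$ and the integration by parts
\[
\E\bigl[(\ee^{u_i}-a_i)\varphi^2\bigr]=2\E[\varphi\,\partial_i\varphi]\le\E[\varphi^2]+\E|\nabla\varphi|^2 .
\]

Apply \eqref{hardy} to $\varphi=A-\sqrt g$. On $\{u\le0\}$ we have $A=B$, so $\varphi^2\le\Phi(g,B^2)$ there. Together with \eqref{variational} and \eqref{pointwise}, this gives
\begin{equation}\label{local}
e_s(\tilde f)\le\E[\Phi(g,A^2)]\le C\,\E_s|\nabla\tilde f|^2+C\,\E[\Phi(g,B^2)] .
\end{equation}
Finally, by convexity in each argument, \eqref{kernel}, and $\one_Q\le Ck_{a+b}$,
\begin{align*}
\E[\Phi(g,B^2)]&\le\int_Q\E\Bigl[\int\kappa(\xi)\,\Phi\bigl(G(s+\eta),f(s-u_--\xi)^2\bigr)\dd\xi\Bigr]\dd\eta\\
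&\le C\int_QJ(s+\eta)\,\dd\eta\le C\int k_{a+b}(w-s)J(w)\,\dd w .
\end{align*}
Integrating \eqref{local} with respect to $\pi$ and using \eqref{gradient}, we obtain $H_\pi(\tilde f)\le CI$.
\end{proof}

\section{Admissibility and recurrence}

In this section, we compare Theorem~\ref{main} with Brown's criterion and derive explicit tests.

\begin{definition}\label{defrec}
A positive continuous function $M$ on $\R^d$ is recurrent if the infimum of $\int|\nabla f|^2M\,\dd z$, over Lipschitz functions $f$ with compact support and $f\ge1$ on $Q$, is zero.
\end{definition}

For smooth $M$, this is equivalent to recurrence of the diffusion with generator $\sum_i\{\partial_i^2+(\partial_i\log M)\partial_i\}$; see \cite{B71,G99}. Only the definition is used below. For $d=1$, the Cauchy--Schwarz inequality shows that the infimum equals $(\int_{-\infty}^0\dd z/M)^{-1}+(\int_1^\infty\dd z/M)^{-1}$. It is approached by functions that equal $1$ on $Q$ and are monotone on each side of $Q$.

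\begin{theorem}\label{brown}
Let $\pi$ be any prior.
\begin{enumerate}[(i)]
\item If $p_\pi$ is admissible, then $m_\pi$ is recurrent.
\item If $m_\pi\le M$, where $M$ is recurrent and $\log M$ is Lipschitz, then $p_\pi$ is admissible.
\item If $p_\pi$ has bounded risk, then it is admissible if and only if $m_\pi$ is recurrent.
\item Let $d=1$, and assume only that the risk of $p_\pi$ is bounded on $0<\beta\le1$. Then $p_\pi$ is admissible if and only if
\begin{equation}\label{test}
\int_{-\infty}^0\frac{\dd z}{m_\pi(z)}=\int_0^\infty\frac{\dd z}{m_\pi(z)}=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Write $m=m_\pi$.

(i) Take the functions $2\tilde f_l$ in \eqref{both}, and multiply them by $\chi(z/r)$, where $\chi$ is smooth, has compact support and equals $1$ near the origin. Since $\tilde f_l\in L^2(m)$, the integral in Definition~\ref{defrec} tends to $4\int|\nabla\tilde f_l|^2m\,\dd z$ as $r\to\infty$. This tends to zero as $l\to\infty$.

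(ii) Let $K$ exceed the Lipschitz constant of $\log M$, and let $\kappa_0(\xi)$ be the probability density proportional to $\ee^{-K|\xi|}$. Then $\kappa_0*M\le CM$. Here the constants may depend on $M$ and $K$. Let $f\ge0$ be a test function as in Definition~\ref{defrec}, and put $\tilde f=\kappa_0*f$. Then $\tilde f$ is bounded and positive, $\log\tilde f$ is $K$-Lipschitz, and $\inf_Q\tilde f\ge\inf_Q\kappa_0*\one_Q>0$. By Jensen's inequality, $\tilde f\in L^2(M)$. Lemma~\ref{loglip} below and Jensen's inequality give
\[
H_\pi(\tilde f)\le C\int|\nabla\tilde f|^2m\,\dd z\le C\int|\nabla f|^2(\kappa_0*M)\,\dd z\le C\int|\nabla f|^2M\,\dd z .
\]
Hence $\capa(\pi)=0$, and Theorem~\ref{main} applies.

(iii) By Lemma~\ref{drift} below, $\log m$ is Lipschitz. Use (i), and (ii) with $M=m$.

(iv) Necessity follows from (i). For sufficiency, Lemma~\ref{drift} and \eqref{onesided} give a constant $K_0>0$ such that, for $h\ge0$,
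\begin{equation}\label{outward}
m(z-h)\le\ee^{K_0h}m(z)\quad(z\le0),\qquad m(z+h)\le\ee^{K_0h}m(z)\quad(z\ge1).
\end{equation}
Let $f$ be a test function that equals $1$ on $Q$ and is monotone on each side. With $K=K_0+1$, put $\tilde f=1$ on $Q$ and
\[
\tilde f(z)=\begin{cases}
\int_0^\infty f(\min\{z+h,0\})K\ee^{-Kh}\dd h,&z\le0,\\[1mm]
\int_0^\infty f(\max\{z-h,1\})K\ee^{-Kh}\dd h,&z\ge1.
\end{cases}
\]
Then $0<\tilde f\le1$ and $|\tilde f'|=K(\tilde f-f)\le K\tilde f$. On each side of the support of $f$, the function $\tilde f$ is a multiple of $\ee^{-K|z|}$, so $\tilde f\in L^2(m)$. Lemma~\ref{loglip}, Jensen's inequality and \eqref{outward} give
\[
H_\pi(\tilde f)\le C\int(\tilde f')^2m\,\dd z\le CK\int(f')^2m\,\dd z ,
\]
with $C$ independent of $f$. Under \eqref{test}, the right side can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{loglip}
If $f$ is bounded and positive and $\log f$ is $K$-Lipschitz, then
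\[
e_s(f)\le C(1+K)\,\E_s|\nabla f|^2,
\]
where $C$ depends only on $a$.
\end{lemma}

\begin{proof}
We may assume $\E_s[f]=1$. Put $v=\Var_sf$. Then
\[
e_s(f)=v+1-\exp(2\E_s[\log f])\le v+\min\{1,-2\E_s[\log f]\}.
\]
If $v\ge1/8$, this is at most $9v$. Otherwise $\Prob_s(f<1/2)\le4v<1/2$, so $0$ is a median of $\varphi=\{-\log(2f)\}_+$. By \eqref{cheeger}, $\E_s[\varphi]\le CK\,\Prob_s(f<1/2)\le4CKv$. Since $f-1-\log f\le(f-1)^2+\varphi$, we obtain $-\E_s[\log f]\le v+4CKv$. In both cases $e_s(f)\le C(1+K)v$, and \eqref{poincare} completes the proof.
\end{proof}

\begin{lemma}\label{drift}
For every prior $\pi$ and every $s\in\R^d$,
\[
|\nabla\log m_\pi(s)|\le C\{1+R(s,p_\pi)\},
\]
where $C$ depends only on $a$ and $b$.
\end{lemma}

\begin{proof}
Write $m_\pi(z)=L(x)\prod_ix_i^{a_i}/\Gamma(a_i)$, where
\[
L(x)=\int\exp(-x\cdot\ee^{-t})\,\ee^{-a\cdot t}\,\pi(\dd t).
\]
The function $\log L$ is convex and decreasing in each coordinate. Since $p(y\mid t)\le C\exp(-y\cdot\ee^{-t}/2)$, we have $p_\pi(y\mid x)\le CL(x+y/2)/L(x)$. As $\E_s[\log p(y\mid s)]$ is a finite constant,
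\[
R(s,p_\pi)+C\ge\E_s\Bigl[\log\frac{L(x)}{L(x+y/2)}\Bigr].
\]
The integrand is nonnegative. With $\beta=\ee^s$, the event $\{x\le\beta/2,\ y\ge2\beta\}$ has a positive probability that does not depend on $s$. On this event, the integrand is at least
\[
\log\frac{L(\beta/2)}{L(\beta)}\ge\frac12\sum_i\bigl|\beta_i\,\partial_i\log L(\beta)\bigr|
=\frac12\sum_i\bigl|\partial_i\log m_\pi(s)-a_i\bigr| .\qedhere
\]
\end{proof}

\begin{example}\label{volume} Priors of nearly quadratic growth

Let $B_r=\{s:|s|\le r\}$. If $\pi$ is any nonzero measure with
\[
\pi(B_r)=O(r^2\log r)\qquad(r\to\infty),
\]
then $p_\pi$ is admissible. The measure need not have a density or full support.

To see this, put $a_*=\min_ia_i$ and $M(z)=C\int\ee^{-a_*|z-s|}\pi(\dd s)$. For large $C$ we have $m_\pi\le M$. Moreover, $\log M$ is Lipschitz and
\[
\int_{B_r}M\,\dd z\le C\int\ee^{-a_*|u|}\pi(B_{r+|u|})\,\dd u=O(r^2\log r).
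\]
Recurrence of $M$ follows by the usual volume argument \cite{G99}. Let $\chi_j$ equal $1$ on $B_{2^j}$, vanish outside $B_{2^{j+1}}$, and be linear in $|z|$ in between. Then $\int|\nabla\chi_j|^2M\,\dd z\le Cj$. With $\sigma_N=\sum_{j=d}^N1/j$, the function $f=\sigma_N^{-1}\sum_{j=d}^N\chi_j/j$ satisfies $\int|\nabla f|^2M\,\dd z\le C/\sigma_N\to0$. Theorem~\ref{brown}(ii) now applies.
\qed
\end{example}

\begin{example} Jeffreys and shrinkage priors

Let $\pi(\dd s)=(1+|s|)^{-\tau}\dd s$ with $\tau\in\R$. Then $p_\pi$ is admissible if and only if $\tau\ge d-2$. Sufficiency follows from Example~\ref{volume}. If $\tau<d-2$, then along each ray from the center of $Q$, a test function satisfies
\[
1\le\int_{1/2}^\infty(\partial_rf)^2r^{d-1-\tau}\dd r\int_{1/2}^\infty r^{\tau+1-d}\dd r,
\]
and the last integral is finite. Since $m_\pi(z)$ is bounded below by a positive multiple of $(1+|z|)^{-\tau}$, it is not recurrent. In particular, for all $a$ and $b$, the density $p_{\mathrm J}$ is admissible if and only if $d\le2$. The cases $d=1$ and $d\ge3$ are those of \cite{K26} and \cite{LK26}.

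For $d\ge3$, it is shown in \cite{LK26} that the Markov potential prior has a bounded density of order $|s|^{2-d}$ at infinity, and that its predictive density is minimax and dominates $p_{\mathrm J}$. By Example~\ref{volume}, this predictive density is also admissible.
\qed
\end{example}

\section{Inadmissibility in spite of recurrence}

In this section, we show that recurrence does not imply admissibility, however slowly the risk grows. The prior is a sequence of increasingly heavy blocks separated by gaps. In each gap the marginal density returns to a bounded level, which makes it recurrent. The logarithm in $e_s(f)$, however, limits how far $f$ can fall across one gap.

\begin{theorem}\label{counter}
Let $d=1$ and $a,b>0$, and let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. There is a prior $\pi$ such that $m_\pi$ is recurrent,
\[
\sup_s\{R(s,p_\pi)-\omega(|s|)\}<\infty,
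\]
and $p_\pi$ is inadmissible.
\end{theorem}

\begin{proof}
Put $c=a/2$ and $c_0=\ee^{-4a-1}/\Gamma(a)$, and define
\[
\gamma_1=\frac12\int_0^1k_a(u)\,\dd u,\qquad
\gamma_{n+1}=\frac{\gamma_n}5\exp\Bigl(-\frac12-\frac2{c_0\gamma_n^2}\Bigr),\qquad
W_n=\Bigl(\frac{4+4/c_0}{\gamma_n^2}\Bigr)^4 .
\]
The sequence $W_n$ increases, and $W_n\ge4/\gamma_n^2$. Let $\lambda_n\ge\max\{1,c^{-1}\log W_{n+1}\}$ be lengths to be fixed later. Starting from $r_1=0$, put
\[
t_n=r_n-\lambda_n,\qquad z_n=t_n-\frac{\log W_n}a,\qquad
\ell_n=\log(2\log W_{n+1}),\qquad r_{n+1}=z_n-\ell_n .
\]
Let $I_n=[t_n,r_n]$, and let $V(s)$ be $c$ times the distance from $s$ to the complement of $\bigcup_nI_n$. The prior has the density
\[
\pi(s)=\begin{cases}1,&s>0,\\ W_n\ee^{V(s)},&s\in I_n,\\ 0,&\text{otherwise}.\end{cases}
\]
For $s\in I_j$ with $j\ge2$, the condition on $\lambda_{j-1}$ gives $\pi(s)\le W_j\ee^{c(r_j-s)}\le\ee^{c(r_{j-1}-s)}$. Consequently, for $n\ge1$,
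\begin{equation}\label{envelope}
\pi(s)\le\begin{cases}
W_n\ee^{c(s-t_n)}&\text{for all }s\ge t_n,\\
W_n\ee^{c(r_n-s)}&\text{for all }s\le r_n,\\
\ee^{c(r_n-s)}&\text{for all }s\le r_{n+1}.
\end{cases}
\end{equation}
In particular, $m=m_\pi$ is finite everywhere and bounded on $[0,\infty)$.

\emph{Recurrence.} We use $k_a(u)\le C\ee^{au}$ for $s\ge t_n$, and $k_a(u)\le C\exp(-3\ee^u/4)$ for $s\le r_{n+1}$. By \eqref{envelope},
\[
m(z_n)\le CW_n\ee^{a(z_n-t_n)}\int_0^\infty\ee^{(c-a)t}\dd t
+CW_{n+1}\exp(-\ee^{\ell_n}/2)\int_0^\infty\exp(ct-\ee^t/4)\,\dd t\le C,
\]
uniformly in $n$. By \eqref{onesided}, $m$ is bounded on the union of the disjoint intervals $[z_n,z_n+1]$. Hence \eqref{test} holds.

\emph{Growth of the risk.} Put $r_0=\infty$, and let $r_{n+1}<s\le r_n$ with $n\ge0$. Then
\[
\pi(s')\le W_{n+1}\ee^{V(s)+c|s'-s|}\qquad(s'\in\R).
\]
For $s'>r_{n+2}$ this holds because $V$ is $c$-Lipschitz, and for $s'\le r_{n+2}$ it follows from the last line of \eqref{envelope}. Since $c<a$, we get
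\[
\log m(z)\le V(s)+\log W_{n+1}+c|z-s|+C .
\]
Put $h_0=1$, and $h_n=1+t_n-r_{n+1}$ for $n\ge1$. The interval $[s-h_n,s+h_n]$ contains a unit interval on which $\pi\ge\ee^{V(s)-c}$. Therefore
\[
\log m^+_\pi(w)\ge V(s)-c+\min_{|t|\le h_n}\log k_{a+b}(w-s-t),
\]
and the last term has a finite expectation under $\Prob_s$ that does not depend on $s$. By \eqref{ratio},
\[
R(s,p_\pi)=R_{\mathrm J}+\E_s[\log m(z)]-\E_s[\log m^+_\pi(w)]\le C_n ,
\]
because $V(s)$ cancels. The constant $C_n$ depends only on $a$, $b$, $h_n$ and $W_{n+1}$, and none of these depends on the lengths $\lambda_j$. We now fix the lengths so large that $\omega(\lambda_{n-1})\ge C_n$ for $n\ge2$. Since $|s|\ge\lambda_{n-1}$ for such $n$, we obtain $R(s,p_\pi)\le\max\{C_0,C_1\}+\omega(|s|)$ for all $s$.

\emph{Inadmissibility.} By Theorem~\ref{main}, it suffices to show that $\capa(\pi)\ge1$. Suppose that some $f$ as in Definition~\ref{defcap} has $H_\pi(f)\le1$. The quantity $\E_s[f^2]$ is finite for almost all $s>0$, and hence for all $s$, since $\ee^{as}\E_s[f^2]$ is nondecreasing. Thus $\mu(s)=\E_s[f]$ is smooth, and
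\[
\mu'(s)^2=\bigl\{\mathrm{Cov}_s(f,\ee^{z-s})\bigr\}^2\le a\Var_sf\le a\,e_s(f).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{osc}
\int_{I_n}|\mu'|\,\dd s\le\Bigl(a\int_{I_n}\frac{\dd s}{\pi(s)}\Bigr)^{1/2}\le\frac2{\sqrt{W_n}}\le\gamma_n .
\end{equation}
We prove by induction that $\mu\ge\gamma_n$ on $I_n$. By \eqref{osc}, it is enough to find one point of $I_n$ at which $\mu\ge2\gamma_n$. For $n=1$ we take $s=0$, since $f\ge1$ on $Q$.

Assume that $\mu\ge\gamma_n$ on $I_n$. Because $H_\pi(f)\le1$, there are $s\in[t_n,t_n+1]$ and $s'\in[r_{n+1}-1,r_{n+1}]$ with
\[
e_s(f)\le1/W_n,\qquad e_{s'}(f)\le1/W_{n+1}.
\]
For $z\in Z_n=[z_n-3,z_n-2]$, we have $z_n-t_n-4\le z-s\le0$ and $-3\le z-s'\le\ell_n-1$. Since $2/\ee<3/4$, it follows that
\begin{equation}\label{valley}
k_a(z-s)\ge c_0W_n^{-1},\qquad k_a(z-s')\ge c_0W_{n+1}^{-3/4}\qquad(z\in Z_n).
\end{equation}
Let $g=\exp(\E_s[\log f^2])$. Then $g\ge\mu(s)^2-e_s(f)\ge\gamma_n^2/2$. By \eqref{variational} and \eqref{valley}, $\int_{Z_n}\Phi(g,f^2)\,\dd z\le1/c_0$. So $\Phi(g,f^2)\le2/c_0$ on a subset of $Z_n$ of measure at least $1/2$, and on that subset
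\[
f^2\ge g\exp\Bigl(-1-\frac2{c_0g}\Bigr)\ge(3\gamma_{n+1})^2 .
\]
If $\mu(s')<2\gamma_{n+1}$, then \eqref{valley} would give
\[
e_{s'}(f)\ge\Var_{s'}f\ge\frac{c_0}2W_{n+1}^{-3/4}\gamma_{n+1}^2>\frac1{W_{n+1}},
\]
contrary to the choice of $s'$. This completes the induction. We conclude that
\[
\int f^2m\,\dd z\ge\int\mu(s)^2\pi(s)\,\dd s\ge\sum_n\lambda_nW_n\gamma_n^2=\infty,
\]
which contradicts $f\in L^2(m)$.
\end{proof}

The quantity $\int\Var_sf\,\pi(\dd s)$ is the Dirichlet form of the chain conjugate to Eaton's Markov chain \cite{E92,HR99}. By \eqref{poincare}, it is at most $C\int|\nabla f|^2m_\pi\,\dd z$. For the prior of Theorem~\ref{counter}, the capacity defined by this form therefore vanishes as well. Thus $e_s(f)$ cannot be replaced by $\Var_sf$ in the criterion of Theorem~\ref{main}.

\section{Conclusion}

In Gamma models with known shapes, the admissible predictive densities under the Kullback--Leibler loss are exactly the Bayesian predictive densities of priors with zero entropy capacity. This holds in every dimension and for all shapes. Admissibility is therefore independent of the prediction horizon, and it is inherited by smaller priors.

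For predictive densities of bounded risk, which include all minimax ones, the criterion reduces to recurrence of the marginal density, and in dimension one to the integral test \eqref{test}. For unbounded risk, recurrence remains necessary but is no longer sufficient. The proof of necessity rests on a separation argument, so it does not exhibit a dominating density when the entropy capacity is positive.

\end{document}
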